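\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\conf}{\mathcal C}
\newcommand{\tight}{\mathcal T}
\newcommand{\tr}{\mathsf T}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Reg}{Reg}
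\DeclareMathOperator{\vol}{vol}

\title[Stochastic bin packing]{Regret and capacity in stochastic bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study online bin packing when $T$ items have integer sizes drawn independently from a known distribution. The regret against the best packing in hindsight is known to be bounded uniformly in $T$, but the dependence of the bound on the bin capacity $B$ has been unresolved. We show that this dependence is exponential. When every size in the support has probability at least $1/B$, the best possible uniform bound is $2^{\Theta(B)}$. The lower bound holds for every online policy, even if no bin can hold more than five items. It also shows that a capacity of order $\log T$ is enough to force regret $\sqrt T$, up to logarithmic factors, which is the worst rate for arbitrary real sizes. Finally, no uniform bound depends on the capacity alone. The proofs rest on upper and lower bounds for the sensitivity of the configuration linear program to demand.
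\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the cost of packing items into bins without knowing which items will come next. Items arrive one at a time, and each must be placed on arrival in a bin of capacity $B$. Sizes are integers, drawn independently from a distribution that the packer knows. She also knows the total number $T$ of items. Her regret is the expected number of bins that she uses in excess of the best packing in hindsight. We determine how large this regret can be, as a function of the capacity and of the smallest probability in the distribution, up to a constant factor in its logarithm.

Two guarantees are available for this problem. \citet{LiuLi2021} obtain regret $O(\sqrt T)$, with an absolute constant, for arbitrary sizes. For integer sizes, \citet{BanerjeeFreund2020} obtain regret that does not grow with $T$ at all. Their bound is a constant that depends on the capacity and the distribution, and Liu and Li point out that there is no evident way of making it independent of the instance. The size of this constant decides how the two guarantees compare. If it could be taken polynomial in $B$, then bounded regret would improve on the square-root rate as soon as the horizon is polynomial in the capacity.

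We show that the constant must be exponential in $B$. This remains true when no size is rare, when every bin holds at most five items, and when the packer has unlimited computing power. We also give a policy whose regret is at most $16B^7e^B/p_{\min}$, where $p_{\min}$ is the smallest positive probability, and we show that the factor $1/p_{\min}$ cannot be dropped. When $p_{\min}\geq1/B$, the benefit of integer sizes therefore disappears at logarithmic capacity. The worst-case regret is $T^{o(1)}$ if $B=o(\log T)$, and it is $T^{1/2-o(1)}$ once $B$ exceeds a constant multiple of $\log T$.

A small example shows where regret comes from. Let the capacity be $9$ and the sizes be $3$, $4$ and $5$. Suppose that fours and fives are common, that fives are slightly more common than fours, and that threes are rare. In hindsight, one pairs each four with a five, pairs the surplus fives with threes, and packs the remaining threes in triples. The correct number of triples depends on the final surplus of fives. Over the last $\tau$ arrivals, that surplus fluctuates by about $\sqrt\tau$. The packer can respond only by completing more or fewer triples, and she can complete at most one for each three that arrives. If threes have probability $\theta$, her room for adjustment is about $\theta\tau$. At $\tau$ of order $1/\theta^2$ the fluctuation exceeds this room, and she loses on the order of $1/\theta$ bins.

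Our main construction produces the same effect without any rare size. It has a chain of $d$ packing decisions in which a change at one link must be offset by a change twice as large at the preceding link. One extra item at the end of the chain then calls for about $2^d$ bins to be packed differently. The difficulty is to fit such a chain into a capacity proportional to $d$. The sizes must then occupy a positive fraction of the available integers, and so there are many unintended ways to fill a bin exactly. We do not try to eliminate these. Instead, we add a small concave term to the prices of the items, which makes every unintended combination strictly worse than the intended ones.

\section{Related Literature}

The average-case analysis of online bin packing has mostly concerned the order of growth in $T$. \citet{Shor1986} shows that uniformly distributed sizes force waste of order $\sqrt{T\log T}$ when the horizon is unknown. \citet{RheeTalagrand1993} obtain regret $O(\sqrt T\log^{3/4}T)$ for general distributions. For integer sizes, \citet{CourcoubetisWeber1990} classify distributions according to whether the optimal waste is bounded, of order $\sqrt T$, or linear. \citet{CsirikEtAl2006} and \citet{GuptaRadovanovic2020} give policies with regret $O(\sqrt T)$ and constants that depend on $B$. With a known horizon, \citet{LiuLi2021} remove that dependence.

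The closest work to ours is \citet{BanerjeeFreund2020}, who prove that the regret is bounded uniformly in $T$. Our policy is a variant of their re-solving policy, and its analysis uses the compensated coupling of \citet{VeraBanerjee2021}. What is new in our upper bound is the explicit constant. Our main contribution is the lower bound. We know of no earlier result that rules out a uniform bound polynomial in $B$ and $1/p_{\min}$.

Bounded regret is also available in other allocation problems with finitely many types; see \citet{JasinKumar2012}, \citet{ArlottoGurvich2019}, \citet{BumpensantiWang2020}, \citet{VeraBanerjee2021} and, recently, \citet{LiZhang2026}. For the multisecretary problem, \citet{ArlottoGurvich2019} show that the bound must grow like the reciprocal of the smallest probability. Proposition~\ref{prop:rare} below is the analogue of their result for bin packing. \citet{KerimovEtAl2024} prove a related lower bound for dynamic matching, in terms of the distance of the fluid problem from degeneracy.

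Several of these guarantees rely on the sensitivity theory of linear programs, which goes back to \citet{Hoffman1952}; see also \citet{CookEtAl1986}. The constants in that theory can be exponentially large, and \citet{BerndtEtAl2021} show this for integer programs that arise from bin packing. A sensitive program does not by itself imply large regret, since a solution may be far from optimal in distance and close to it in value. Our construction must also keep the capacity small, and must make every departure from the intended packing costly. It uses two familiar devices: encoding vectors in the digits of item sizes, as in the reductions of \citet{GareyJohnson1979}, and using strict convexity to single out solutions of a linear equation, as in \citet{Behrend1946}.

\section{The Model}\label{sec:model}

\subsection{Notation and Primitives}

An \df{instance} is a tuple $(B,S,p)$, where
\begin{itemize}
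\item $B$ is a positive integer, the \df{capacity} of a bin;
\item $S\subseteq\{1,\dots,B\}$ is a set of $n=|S|$ \df{sizes};
\item $p=(p_s)_{s\in S}$ is a probability distribution with $p_{\min}=\min_s p_s>0$.
\end{itemize}
A \df{configuration} is a nonzero vector $c\in\Z_+^S$ with $\sum_s s\,c_s\leq B$. We identify it with the multiset of sizes that it describes, and write $\conf$ for the set of configurations. A configuration is \df{exact} if $\sum_s s\,c_s=B$. The coordinate vector of size $s$ is $\one_s$, and logarithms are in base two.

Given a \df{horizon} $T$, the sizes of $T$ items are drawn independently from $p$. The \df{demand} $D\in\Z_+^S$ counts the items of each size. We write $\OPT$ for the least number of bins that hold all the items.

\subsection{Definitions}

An \df{online policy} places each item in a bin before it sees the next item, and never moves an item afterwards. It may depend on the instance and on $T$, and it may randomize. We write $\ALG$ for the number of nonempty bins at the end.

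\begin{definition}
The \df{regret} of a policy is $\E[\ALG-\OPT]$. Its infimum over all online policies is $\Reg_T(B,S,p)$. For $0<\theta\leq1$, the \df{uniform regret} is
\[
\mathcal R(B,\theta)=\sup\{\Reg_T(B,S,p):T\geq1,\ p_{\min}\geq\theta\}.
\]
\end{definition}

Thus $\mathcal R(B,\theta)$ is the smallest bound that is valid at all horizons and for all instances with capacity $B$ and probabilities at least $\theta$.

\subsection{The configuration program and its prices}

For $z\in\R^S$, the \df{configuration program} of \citet{GilmoreGomory1961} is
\begin{equation}\label{eq:LP}
V(z)=\min\Bigl\{\sum_{c\in\conf}x_c:\ \sum_{c\in\conf}x_c\,c\geq z,\ x\geq0\Bigr\}.
\end{equation}
Clearly $V(D)\leq\OPT$, and $V(z)=0$ when $z\leq0$. By duality, $V(z)=\max_{y\in Y}y\cdot z$, where
\[
Y=\{y\in\R_+^S:\ y\cdot c\leq1\text{ for all }c\in\conf\}
\]
is the polytope of \df{price vectors}. Every single item is a configuration, so $Y\subseteq[0,1]^S$.

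The \df{reduced cost} of $c$ at $y\in Y$ is $1-y\cdot c$, and $c$ is \df{tight} if its reduced cost is zero. Summing over the nonempty bins of any packing of $D$ gives
\begin{equation}\label{eq:identity}
\text{number of bins}=y\cdot D+\sum_{\text{bins}}(1-y\cdot c).
\end{equation}
We obtain our lower bounds by showing that an online policy must finish with many bins that are not tight.

\section{Uniformly bounded regret}\label{sec:upper}

The \df{re-solving policy} assigns a configuration to each bin at the time it is opened. The part of that configuration that has not yet been filled consists of \df{vacancies}. Let $a\in\Z_+^S$ count the current vacancies. Suppose that an item of size $s$ arrives and that $t$ items remain, including this one.
\begin{enumerate}
\item If $a_s>0$, the item fills a vacancy of size $s$.
\item If $a_s=0$, the policy finds a basic optimal solution $\bar x$ of \eqref{eq:LP} at the expected residual demand $\bar z=\one_s+(t-1)p-a$. Among the configurations with $c_s\geq1$, it chooses one that maximizes $\bar x_c$. It opens a bin with that configuration and places the item there.
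\end{enumerate}

\begin{theorem}\label{thm:upper}
For every instance and every horizon, the regret of the re-solving policy is at most
\[
16B^6e^B\sum_{s\in S}\frac1{p_s}\ \leq\ \frac{16B^7e^B}{p_{\min}}.
\]
\end{theorem}

Some dependence on the distribution is unavoidable, even for a fixed capacity.

\begin{proposition}\label{prop:rare}
Let $B=9$ or $B\geq54$, and let $0<\theta\leq1/36$. There is an instance with capacity $B$, three sizes and $p_{\min}=\theta$ such that
\[
\Reg_T(B,S,p)\geq\frac1{648\,\theta}-2
\]
for all sufficiently large $T$.
\end{proposition}

\section{An exponential lower bound}\label{sec:lower}

Our main result shows that the exponential factor in Theorem~\ref{thm:upper} is also unavoidable.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $T_0$ with the following property. For every $T\geq T_0$ and every $B\geq C\log T$, there is an instance with capacity $B$ such that
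\[
\Reg_T(B,S,p)\geq\frac{\sqrt T}{(\log T)^C}.
\]
In this instance $p_{\min}\geq1/(C\log T)$, and every configuration has at most five items.
\end{theorem}

Taking $T$ exponential in $B$, and combining the three results, we obtain the order of magnitude of $\log\mathcal R$.

\begin{corollary}\label{cor:uniform}
There is an absolute constant $\kappa>0$ such that, for all sufficiently large $B$ and all $0<\theta\leq1/B$,
\[
\max\Bigl\{2^{\kappa B},\frac\kappa\theta\Bigr\}\leq\mathcal R(B,\theta)\leq\frac{16B^7e^B}{\theta}.
\]
In particular, $\log\mathcal R(B,\theta)=\Theta(B+\log(1/\theta))$ and $\mathcal R(B,1/B)=2^{\Theta(B)}$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{The threshold at logarithmic capacity}

Consider instances with $p_{\min}\geq1/B$. If $B=o(\log T)$, then Theorem~\ref{thm:upper} gives regret $T^{o(1)}$. If $B\geq C\log T$, then Theorem~\ref{thm:main} matches the $O(\sqrt T)$ bound of \citet{LiuLi2021} up to logarithmic factors. Their policy does not know the distribution and does not use the integrality of the sizes. In the second regime, therefore, these two advantages improve the worst-case regret by at most a power of $\log T$.

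\subsection{The source of the loss}

The loss in Theorem~\ref{thm:main} is due to missing information. It is not an integrality gap: rounding up a basic solution of \eqref{eq:LP} shows that $\OPT\leq V(D)+n$, and in our instances $n=O(\log T)$. Nor does it require sizes that fit together badly. Before rescaling, the distribution that we construct is a mixture of exact configurations, so it is perfectly packable in the terminology of \citet{CsirikEtAl2006}.

\subsection{Scope of the lower bound}

The constant $\kappa$ given by our construction is very small, and we have not tried to determine the base of the exponential. The lower bound for a given distribution is proved at horizons of order $2^{\Theta(B)}$. This is enough to bound any constant that is uniform in $T$, but we make no claim about the limit of the regret of that distribution as $T\to\infty$.

\section{Proofs}\label{sec:proofs}

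\subsection{Proof of Theorem~\ref{thm:upper}}

Write $\Delta=e^B$. The first lemma says that a positive reduced cost at a vertex cannot be too small. The second bounds the reduced cost of a configuration that is heavily used at a nearby demand.

\begin{lemma}\label{lem:gap}
If $y$ is a vertex of $Y$ and $c\in\conf$, then $1-y\cdot c$ is either zero or at least $1/\Delta$.
\end{lemma}

\begin{proof}
The claim is clear if $y=0$. Otherwise let $J$ be the support of $y$, and let $k=|J|$. Since $y$ is a vertex, there are $k$ tight configurations whose restrictions to $J$ are the columns of a nonsingular integer matrix $H$. The restriction of $y$ to $J$ solves $H^\tr y=\one$. By Cramer's rule, $1-y\cdot c$ is an integer multiple of $1/|\det H|$.

Multiply row $s$ of $H$ by $s/B$. Every column then has $\ell^1$ norm at most one, so the new determinant is at most one in absolute value. The elements of $J$ are distinct positive integers, and hence
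\[
|\det H|\leq\prod_{s\in J}\frac Bs\leq\frac{B^k}{k!}\leq e^B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sensitivity}
Let $\bar x$ solve \eqref{eq:LP} at $\bar z$, and suppose that $\bar x_c>0$. For $z\in\R^S$, let $Z=\norm{\bar z-z+c}_1/\bar x_c$. Then
\[
1+V(z-c)-V(z)\leq\min\{Z,\Delta^3Z^4\}.
\]
\end{lemma}

\begin{proof}
Let $y$ be a vertex of $Y$ that is optimal at $z-c$, and put $\rho=1-y\cdot c$. Since $V(z)\geq y\cdot z$, the left-hand side is at most $\rho$.

Let $\bar y\in Y$ be optimal at $\bar z$. The feasibility of $\bar x$ and of $y$ gives
\[
y\cdot\bar z\leq\sum_{c'\in\conf}\bar x_{c'}\,(y\cdot c')\leq V(\bar z)-\bar x_c\rho=\bar y\cdot\bar z-\bar x_c\rho.
\]
The choice of $y$ gives $(\bar y-y)\cdot(z-c)\leq0$. Both price vectors lie in $[0,1]^S$, so
\[
\bar x_c\rho\leq(\bar y-y)\cdot(\bar z-z+c)\leq\norm{\bar z-z+c}_1.
\]
Thus $\rho\leq Z$. By Lemma~\ref{lem:gap}, we also have $\rho\leq\Delta^3\rho^4\leq\Delta^3Z^4$.
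\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

At any time, let $z$ be the vector of counts of the items not yet packed, minus the vector $a$ of vacancies. Consider the number of open bins plus $V(z)$. This quantity equals $V(D)\leq\OPT$ at the start, and it equals $\ALG$ at the end. Filling a vacancy leaves it unchanged. Opening a bin with configuration $c$ replaces $z$ with $z-c$, and so increases it by $1+V(z-c)-V(z)$. The regret is at most the expected sum of these increments.

Condition on the history up to and including an arrival of size $s$, with $t$ items remaining and $a_s=0$. This determines $\bar z$, $\bar x$ and $c$. We have $\bar z_s\geq tp_s$. The basic solution $\bar x$ uses at most $n\leq B$ configurations, each with at most $B$ items, so
\[
\bar x_c\geq tp_s/B^2.
\]
Each coordinate of $z-\bar z$ is a centered binomial variable with variance $v\leq t/4$. Its fourth moment is at most $v+3v^2\leq t^2$. Since $\norm c_1\leq B$, Minkowski's inequality shows that the variable $Z$ of Lemma~\ref{lem:sensitivity} satisfies
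\[
(\E Z^4)^{1/4}\leq\frac{n\sqrt t+B}{\bar x_c}\leq\frac{K_s}{\sqrt t},\qquad\text{where }K_s=\frac{2B^3}{p_s}.
\]
The conditional expected increment is thus at most $\min\{K_s/\sqrt t,\ \Delta^3K_s^4/t^2\}$.

Let $t_s=\lceil(\Delta K_s)^2\rceil$. Using the first bound for $t\leq t_s$ and the second for $t>t_s$, the sum over $t$ is at most
\[
2K_s\sqrt{t_s}+\frac{\Delta^3K_s^4}{t_s}\leq4\Delta K_s^2=\frac{16B^6e^B}{p_s^2}.
\]
Multiply by the probability $p_s$ that the arrival has size $s$, and sum over $s$.\qed

\subsection{Proof of Proposition~\ref{prop:rare}}

We first record that a lower bound for one capacity carries over to all sufficiently larger ones.

\begin{lemma}\label{lem:rescale}
Consider an instance with capacity $B_0$ in which every configuration has at most five items, and let $B\geq6B_0$. Replacing the capacity with $B$, and each size $s$ with $\lfloor sB/B_0\rfloor$, gives an instance with the same configurations, and hence the same regret.
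\end{lemma}

\begin{proof}
The new sizes are distinct and positive. A multiset that fits in the old bin clearly fits in the new one. A multiset that does not fit in the old bin contains at most six items whose old sizes total at least $B_0+1$. Their new sizes total more than $(B_0+1)B/B_0-6\geq B$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:rare}}

By Lemma~\ref{lem:rescale}, we may take $B=9$. Let $S=\{3,4,5\}$ and
\[
p=\Bigl(\theta,\ \frac12-\frac{5\theta}8,\ \frac12-\frac{3\theta}8\Bigr),\qquad y=\Bigl(\frac13,\frac13,\frac23\Bigr),\qquad w=(-1,-1,1).
\]
The tight configurations at $y$ are $\{4,5\}$, $\{3,5\}$ and $\{3,3,3\}$, on which $w\cdot c$ equals $0$, $0$ and $-3$. Every other configuration has reduced cost at least $1/3$ and satisfies $|w\cdot c|\leq2$.

If $D_4\leq D_5\leq D_3+D_4$, then the packing described in the introduction has at most one bin that is not tight, so $\OPT\leq y\cdot D+1$ by \eqref{eq:identity}. Since $p_4<p_5<p_3+p_4$, this condition fails with probability exponentially small in $T$. As $\OPT\leq T$ always, we have $\E[\OPT-y\cdot D]\leq1+o(1)$.

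Fix a policy, and let $\tau=\lfloor(18\theta)^{-2}\rfloor\geq4$ and $T\geq\tau$. Let $M$ be the final number of bins that are not tight, and let $H_t$ be the number of bins $\{3,3,3\}$ after $t$ arrivals. Let $N_s$ count the items of size $s$ among the last $\tau$. Then $0\leq H_T-H_{T-\tau}\leq N_3$, and so
\[
2M\geq|w\cdot D+3H_T|\geq|w\cdot D+3H_{T-\tau}|-3N_3.
\]
Given the history at time $T-\tau$, the expression $w\cdot D+3H_{T-\tau}$ equals $2N_5$ plus a constant. By the triangle inequality, its expected absolute value is at least $\E|U|$, where $U$ is the difference of two independent copies of $N_5$. Here $\E U^2=v=2\tau p_5(1-p_5)\geq4\tau/9\geq1$, and $\E U^4\leq v+3v^2\leq4v^2$. H\"older's inequality gives
\[
\E|U|\geq\frac{(\E U^2)^{3/2}}{(\E U^4)^{1/2}}\geq\frac{\sqrt v}2\geq\frac{\sqrt\tau}3.
\]
Also $3\E N_3=3\theta\tau\leq\sqrt\tau/6$. Hence $\E M\geq\sqrt\tau/12$, and \eqref{eq:identity} gives $\E[\ALG-y\cdot D]\geq\sqrt\tau/36$. The result follows because $\sqrt\tau\geq1/(18\theta)-1$.\qed

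\subsection{An instance with high sensitivity}\label{sec:instance}

Fix a positive multiple $d$ of $3$. The instance consists of two chains, which we index by their \df{offsets} $o\in\{0,d+3\}$. There are $n=4d+16$ types of items:
\begin{itemize}
\item \df{Links} $X_i$, for $0\leq i\leq2d+5$. Chain $o$ consists of the links with $o\leq i\leq o+d+2$.
\item \df{Anchors} $L_{o,j}$, for each offset $o$ and $0\leq j\leq d$. If $j\geq1$, the anchor has \df{center} $m=o+j$ and \df{color} $r=j\bmod3$. If $j=0$, it has center $m=o+1$ and a special color $r=*$.
\item \df{Tags} $F_r$ and $G_r$, for each color $r\in\{0,1,2,*\}$. The two chains share these eight tags.
\end{itemize}
Each anchor, with center $m$ and color $r$, has two \df{intended} configurations:
\begin{align*}
f_{o,j}&=\{L_{o,j},F_r,X_m,X_m,X_m\},\\
g_{o,j}&=\begin{cases}\{L_{o,j},G_r,X_{m-1},X_{m-1},X_{m+2}\}&\text{if }j\geq1,\\ \{L_{o,0},G_*,X_{m-1},X_m,X_{m+1}\}&\text{if }j=0.\end{cases}
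\end{align*}
Let $\tight$ be the set of these $N=4d+4$ multisets, and let $A$ be the $n\times N$ matrix that has them as columns. Every type occurs in at least one of them. The distribution is
\begin{equation}\label{eq:p}
p=\frac{A\one}{5N},\qquad\text{so that}\qquad p_{\min}\geq\frac1{5N}.
\end{equation}

To define the sizes, we give each type a \df{label} in $\Z^8$. Denote the coordinate vectors by $\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2,\beta_*,\iota$, in this order, and read the subscripts of $\alpha$ modulo $3$. Table~\ref{tab:items} lists the labels. It also lists a \df{height} $\varphi$ for each type, which we use to define prices.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Type}&\textbf{Label}&\textbf{Height}\\
\hline
$X_i$&$\alpha_i+i\,\iota$&$-i^2$\\
Anchor with center $m$ and color $r$&$\beta_r-3m\,\iota$&$3m^2$\\
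$F_r$, for $r\in\{0,1,2\}$&$-\beta_r-3\alpha_r$&$0$\\
$G_r$, for $r\in\{0,1,2\}$&$-\beta_r-3\alpha_{r-1}$&$6$\\
$F_*$&$-\beta_*-3\alpha_1$&$0$\\
$G_*$&$-\beta_*-\alpha_0-\alpha_1-\alpha_2$&$2$\\
\hline
\end{tabular}
\medskip
\caption{Labels and heights of the item types}\label{tab:items}
\end{table}

For $v=(v_0,\dots,v_7)\in\Z^8$, let $\ell(v)=\sum_{h=0}^7 16^hv_h$. Successive reduction modulo $16$ shows that
\begin{equation}\label{eq:digits}
\ell(v)=0\ \text{ and }\ |v_0|,\dots,|v_6|\leq15\quad\Longrightarrow\quad v=0.
\end{equation}
Put $W=16^7(6d+10)$, so that $|\ell(v)|\leq W$ for every label $v$. The type with label $v$ has size $7W+\ell(v)$, and the capacity is
\[
B_0=35W=O(d).
\]
The labels are distinct, and their first seven coordinates lie in $[-3,1]$. By \eqref{eq:digits}, the sizes are distinct as well. They lie in $[6W,8W]$, so every configuration has at most five items, and every exact configuration has exactly five.

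\begin{lemma}\label{lem:prices}
Every member of $\tight$ is an exact configuration. There is a price vector $y\in Y$ at which every member of $\tight$ is tight, and every other configuration has reduced cost at least $\gamma=1/(10n^2B_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:digits}, five items form an exact configuration if and only if their labels sum to zero. This holds for each member of $\tight$.

Let $c$ be any exact configuration, and let $k$ be its number of tags. The sum of the $\beta$ coordinates shows that $c$ has $k$ anchors, and the sum of the $\alpha$ coordinates shows that it has $3k$ links. Hence $k=1$, and the tag has the same color as the anchor. Let $m$ be the center of the anchor, and write the indices of the links as $m+\delta_1$, $m+\delta_2$ and $m+\delta_3$. The $\iota$ coordinate gives $\delta_1+\delta_2+\delta_3=0$, and therefore
\[
\varphi\cdot c=\varphi(\text{tag})-(\delta_1^2+\delta_2^2+\delta_3^2).
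\]
The $\alpha$ coordinates fix the residues of the $\delta_h$ modulo $3$. There are three cases.
\begin{enumerate}
\item The tag is $F_r$ or $F_*$. Then $\varphi\cdot c\leq0$, with equality only if $\delta=(0,0,0)$.
\item The tag is $G_r$, with $r\neq*$. Then $\delta_h=3k_h-1$ for integers $k_h$ that sum to one. So $\sum_h\delta_h^2=9\sum_hk_h^2-3\geq6$, with equality only if $\delta$ is a permutation of $(-1,-1,2)$.
\item The tag is $G_*$. Then the $\delta_h$ have distinct residues. So $\sum_h\delta_h^2\geq2$, with equality only if $\delta$ is a permutation of $(-1,0,1)$.
\end{enumerate}
Thus $\varphi\cdot c=0$ for $c\in\tight$. Since heights are integers, $\varphi\cdot c\leq-1$ for every other exact configuration.

Every height is at most $n^2$ in absolute value. Define
\[
y_s=\frac1{B_0}\Bigl(s+\frac{\varphi_s}{10n^2}\Bigr)>0.
\]
An exact configuration has reduced cost $-\gamma\,(\varphi\cdot c)$. Any other configuration has total size at most $B_0-1$ and at most five items, so its reduced cost is at least $1/(2B_0)\geq\gamma$.
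\end{proof}

The next lemma quantifies the doubling along the chains.

\begin{lemma}\label{lem:singular}
The columns of $A$ are linearly independent, and $\sigma=\min\{\norm{Ax}_2:\norm x_2=1\}$ satisfies
\[
\frac{2^{-d}}{2n^2}\leq\sigma\leq2^{1-d}.
\]
\end{lemma}

\begin{proof}
Write $u_m=\one_{X_{m-1}}-2\cdot\one_{X_m}+\one_{X_{m+1}}$. On the link coordinates, $g_{o,j}-f_{o,j}$ equals $u_{o+1}$ if $j=0$, and it equals $2u_{o+j}+u_{o+j+1}$ if $j\geq1$.

Let $b=Ax$, and let $t_{o,j}$ be the coefficient of $g_{o,j}$ in $x$. The coefficient of $f_{o,j}$ is then $b(L_{o,j})-t_{o,j}$. Let $b^o$ be the restriction of $b-\sum_jb(L_{o,j})f_{o,j}$ to the links of chain $o$. Then $\norm{b^o}_1\leq3\norm b_1$, and
\begin{equation}\label{eq:chain}
b^o=\sum_{j=1}^d(t_{o,j-1}+2t_{o,j})\,u_{o+j}+t_{o,d}\,u_{o+d+1}.
\end{equation}

For the upper bound, take $t_{0,j}=(-1/2)^j$ and $t_{d+3,j}=-(-1/2)^j$, and give $f_{o,j}$ the coefficient $-t_{o,j}$. The anchor coordinates of $b$ vanish. The tag coordinates vanish too, because the color of $L_{o,j}$ does not depend on $o$, so that the two chains cancel. By \eqref{eq:chain}, $b=(-1/2)^d(u_{d+1}-u_{2d+4})$. Hence $\norm b_2=\sqrt{12}\cdot2^{-d}$, while $\norm x_2\geq2$.

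For the lower bound, let $x$ be arbitrary. The vector with coordinates $\max\{i-m,0\}$ at the links $X_i$ has inner product one with $u_m$, and zero with $u_{m'}$ for $m'\neq m$. So the coefficient of each $u_m$ in \eqref{eq:chain} is at most $\Gamma=3(d+1)\norm b_1$ in absolute value. That is, $|t_{o,d}|\leq\Gamma$ and $|t_{o,j-1}|\leq2|t_{o,j}|+\Gamma$. By downward induction on $j$, all the $|t_{o,j}|$ are at most $2^{d+1}\Gamma$. Therefore
\[
\norm x_\infty\leq2^{d+1}\Gamma+\norm b_1\leq2n\,2^d\norm b_1,
\]
and so $\norm x_2\leq2n^2\,2^d\norm b_2$. This also proves that the columns are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $T$ be large. Let $d$ be the largest multiple of $3$ such that $n^{10}4^d\leq T$, where $n=4d+16$. Then $n=\Theta(\log T)$ and
\begin{equation}\label{eq:horizon}
n^{10}4^d\leq T\leq n^{11}4^d.
\end{equation}
We use the instance of Section~\ref{sec:instance}, for which $B_0=O(\log T)$ and $1/p_{\min}=O(\log T)$. By Lemma~\ref{lem:rescale}, it suffices to show that its regret is at least $\sqrt T\,n^{-O(1)}$. All implicit constants below are absolute.

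By Lemma~\ref{lem:singular}, the kernel of $A^\tr$ has dimension $n-N=12$. Let $v_1,\dots,v_{12}$ be an orthonormal basis of this kernel, and let $\Pi$ be the orthogonal projection onto it. Let $w$ be a left singular vector of $A$ for the singular value $\sigma$. Thus $w$ is a unit vector orthogonal to the kernel, and $\norm{A^\tr w}_2=\sigma$. In particular,
\begin{equation}\label{eq:w}
|w\cdot c|\leq\sigma\quad(c\in\tight),\qquad|w\cdot c|\leq5\quad(c\in\conf).
\end{equation}

We divide the horizon into the first $T-\tau$ arrivals and the last $\tau$, where
\[
\tau=\Bigl\lfloor\frac{4^d}{256\,n}\Bigr\rfloor.
\]
By \eqref{eq:horizon} and Lemma~\ref{lem:singular},
\begin{equation}\label{eq:tau}
n^{-13}T\leq\tau\leq\frac T2,\qquad\sigma\tau\leq\frac{\sqrt\tau}{8\sqrt n},\qquad\sigma^2T\geq\frac{n^6}4.
\end{equation}
Let $\xi=D-Tp$, and write $\xi=\xi'+\xi''$, where $\xi'$ and $\xi''$ are the centered counts in the two periods. We show that a packing in hindsight is sensitive only to $\Pi\xi$, whereas an online policy is also sensitive to $w\cdot\xi''$.

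\medskip\noindent\textit{The packing in hindsight.}
Let $E_0$ be the event that $\norm\xi_2\leq\sigma T/(5N)$. It holds whenever every coordinate of $\xi$ is at most $\sigma T/(5n^{3/2})$ in absolute value. Hoeffding's inequality and \eqref{eq:tau} give
\begin{equation}\label{eq:E0}
\Pr(E_0)\geq1-2n\,e^{-n^3/50}.
\end{equation}
The vector $\xi-\Pi\xi$ is in the column space of $A$, so it equals $Az$ for some $z$ with $\norm z_2\leq\norm\xi_2/\sigma$. On $E_0$, the vector $x=\frac T{5N}\one+z$ is nonnegative, and \eqref{eq:p} gives $Ax=D-\Pi\xi$.

Open $\lceil x_c\rceil$ bins with each configuration $c\in\tight$. They hold all but at most $\norm{\Pi\xi}_1$ items, and we give each remaining item its own bin. For the prices $y$ of Lemma~\ref{lem:prices}, we have $\sum_cx_c=y\cdot Ax\leq y\cdot D+\norm{\Pi\xi}_1$. Hence, on $E_0$,
\begin{equation}\label{eq:offline}
\OPT\leq y\cdot D+2\norm{\Pi\xi}_1+n.
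\end{equation}

\medskip\noindent\textit{The online packing.}
Fix a policy. Let $\Psi_t$ be the sum of $w\cdot c$ over the bins whose content $c$ belongs to $\tight$ after $t$ arrivals. Such a bin is full and never changes again, and each arrival creates at most one. By \eqref{eq:w}, $|\Psi_T-\Psi_{T-\tau}|\leq\sigma\tau$.

Let $M$ be the final number of nonempty bins whose content is not in $\tight$. Then \eqref{eq:w} gives $|w\cdot D-\Psi_T|\leq5M$. The quantity
\[
Q=w\cdot(Tp+\xi')-\Psi_{T-\tau}
\]
is determined by the history at time $T-\tau$, including the random choices of the policy so far. Since $w\cdot D-\Psi_{T-\tau}=Q+w\cdot\xi''$, identity \eqref{eq:identity} and Lemma~\ref{lem:prices} give
\begin{equation}\label{eq:online}
\ALG\geq y\cdot D+\gamma M\geq y\cdot D+\frac\gamma5\bigl(|Q+w\cdot\xi''|-\sigma\tau\bigr).
\end{equation}

\medskip\noindent\textit{A Gaussian estimate.}
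Let $P$ be the $13\times n$ matrix whose rows are the orthonormal vectors $v_1,\dots,v_{12},w$. For a size $s$ drawn from $p$, the vector $P(\one_s-p)$ has mean zero and norm at most $2$. Let $\Sigma$ be its covariance matrix. If $v$ is a unit vector in the row space of $P$, then $\norm{A^\tr v}_2\leq\sigma$, so $|p\cdot v|\leq\sigma$ by \eqref{eq:p}. The variance of $v\cdot\one_s$ therefore lies between $p_{\min}-\sigma^2\geq1/(6n)$ and $1$. So the eigenvalues of $\Sigma$ lie in $[1/(6n),1]$. It follows that the centered Gaussian density with covariance $\Sigma$ is at least $c_0=(2\pi)^{-13/2}e^{-3}$ on the ball of radius $n^{-1/2}$ around the origin.

We use the Berry--Esseen theorem of \citet{Bentkus2003}. If $U_1,\dots,U_t$ are independent and identically distributed in $\R^q$, with mean zero and identity covariance, then the probability that $t^{-1/2}\sum_iU_i$ lies in a given convex set differs from the standard Gaussian probability by at most $400\,q^{1/4}\,t^{-1/2}\,\E\norm{U_1}_2^3$.

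Apply this theorem to the vectors $\Sigma^{-1/2}P(\one_s-p)$, whose norms are at most $\sqrt{24n}$. If $\zeta$ is the vector of centered counts of $t$ arrivals, and $K$ is a convex subset of the above ball, then
\begin{equation}\label{eq:gauss}
\Pr\bigl(P\zeta/\sqrt t\in K\bigr)\geq c_0\vol(K)-O\bigl(n^{3/2}t^{-1/2}\bigr).
\end{equation}
Since $\tau$ is exponential in $n$, the right-hand side is at least $n^{-O(1)}$ whenever $t\geq\tau$ and $\vol(K)\geq n^{-O(1)}$.

\medskip\noindent\textit{Comparing the two packings.}
Let $\epsilon=\gamma/(1120n)$ and $\epsilon'=\epsilon\sqrt{\tau/T}$. Both are at least $n^{-O(1)}$. Consider the boxes
\[
K_1=[-\epsilon',\epsilon']^{12}\times\Bigl[0,\frac1{2\sqrt n}\Bigr],\qquad K_2=[-\epsilon,\epsilon]^{12}\times\Bigl[\frac1{4\sqrt n},\frac1{2\sqrt n}\Bigr].
\]
They lie in the ball of radius $n^{-1/2}$ and have volume at least $n^{-O(1)}$. Let $E_1$ be the event that $P\xi'/\sqrt{T-\tau}\in K_1$. Let $E_2$ be the event that $P\xi''/\sqrt\tau$ lies in $K_2$ if $Q\geq0$, and in $-K_2$ if $Q<0$.

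The last $\tau$ arrivals are independent of the history at time $T-\tau$, which determines $E_1$ and $Q$. Two applications of \eqref{eq:gauss} give $\Pr(E_1\cap E_2)\geq n^{-O(1)}$. By \eqref{eq:E0}, the event $E=E_0\cap E_1\cap E_2$ also has probability at least $n^{-O(1)}$.

On $E$, we have $|v_h\cdot\xi|\leq2\epsilon\sqrt\tau$ for $h=1,\dots,12$. So $\norm{\Pi\xi}_1\leq7\epsilon\sqrt{n\tau}$, and \eqref{eq:offline} gives
\[
\OPT\leq y\cdot D+\frac{\gamma\sqrt\tau}{80\sqrt n}+n.
\]
On $E$, we also have $|Q+w\cdot\xi''|\geq\sqrt\tau/(4\sqrt n)$. So \eqref{eq:tau} and \eqref{eq:online} give
\[
\ALG\geq y\cdot D+\frac{\gamma\sqrt\tau}{40\sqrt n}.
\]
Outside $E$, we still have $\ALG\geq\OPT$. Therefore
\[
\E[\ALG-\OPT]\geq\Pr(E)\Bigl(\frac{\gamma\sqrt\tau}{80\sqrt n}-n\Bigr)\geq\sqrt T\,n^{-O(1)}.
\]
The bound does not depend on the policy, which proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:uniform}}

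The upper bound is Theorem~\ref{thm:upper}. For the lower bound, apply Theorem~\ref{thm:main} with $T=\lfloor2^{B/C}\rfloor$. The resulting instance has $p_{\min}\geq1/B\geq\theta$, and its regret is at least $2^{B/(3C)}$ when $B$ is large. In particular, $\mathcal R(B,\theta)\geq2$. Proposition~\ref{prop:rare} then gives
\[
2\,\mathcal R(B,\theta)\geq\mathcal R(B,\theta)+2\geq\frac1{648\,\theta}.
\]
Take $\kappa=\min\{1/(3C),1/1296\}$.\qed

\end{document}
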